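\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lto}{\longrightarrow}

\begin{document}

\title{Rank inequalities for differential modules without flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
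We study the rank problem for free differential modules with finite length homology when no flag is assumed. In $n$ variables and characteristic two we prove the lower bound $2^{n/2}$ if the homology is killed by the maximal ideal, or if the differential is homogeneous of degree two. This is sharp for every even $n$. For multigraded differential modules of arbitrary degree, over any field, we show that the optimal bound is $2^{n-1}$ when $n \ge 2$.
\end{abstract}

\tableofcontents

\section{Introduction}

How small can a square-zero matrix over a regular local ring of dimension $n$ be, if its homology is nonzero and of finite length? The Koszul complex has rank $2^n$. The conjectures of Carlsson \cite{carlsson} and of Avramov, Buchweitz and Iyengar \cite[Conjecture 5.3]{abi} predict that this is the minimum among differential modules with a \emph{flag}, that is, among strictly triangular matrices. In characteristic two this was recently proved by VandeBogert \cite{vdb}.

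Without a flag the prediction fails. The matrix
\begin{equation}\label{eq:basic}
\begin{pmatrix} xy & -x^2 \\ y^2 & -xy \end{pmatrix}
\end{equation}
over $k[x,y]$ has square zero and homology $k$, but its size is two rather than four; see \cite{bd,be}. This example lies in three natural classes: its homology is killed by the maximal ideal, it is homogeneous of degree two, and it is $\Z^2$-graded. We find the inequality which replaces $\rank \ge 2^n$ in each class.

Suppose first that the characteristic is two, and let $G$ be a finite free differential module in $n$ variables with nonzero finite length homology. We prove that
\begin{equation}\label{eq:main}
\rank G \ge 2^{n/2}
\end{equation}
under either of the following hypotheses:
\begin{itemize}
\item the homology of $G$ is killed by the maximal ideal (Corollary \ref{cor:reduced}), with no grading or degree bound imposed on the differential;
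\item the differential is homogeneous of degree two for the standard grading (Corollary \ref{cor:graded}). This is the first degree beyond Carlsson's conjecture, which is the case of degree one.
\end{itemize}
In both cases equality occurs for every even $n$. As a consequence, a square-zero matrix over the group algebra of an elementary abelian $2$-group $E$, with entries in the square of the radical, has homology of dimension at least $\sqrt{|E|}$.

For $\Z^n$-graded differential modules we work over any field. If the degree of the differential has $s \ge 2$ nonzero coordinates then
\[
\rank G \ge 2^n - 2^{n-s+1} \ge 2^{n-1}\,,
\]
and the first inequality is sharp for every such degree in $\mathbb{N}^n$ (Theorem \ref{thm:multi}).

Let us describe the proof of \eqref{eq:main}, writing $h$ for the length of homology. The argument of \cite{vdb} combines the inequalities
\[
2^n h(G) \le h(G \otimes G) \le \rank(G)\, h(G)\,.
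\]
The first holds without a flag, but the second fails for \eqref{eq:basic}. We apply the first inequality not to $G$ but to its Tate construction
\[
Q = \big( G \otimes G,\; d \otimes 1 + 1 \otimes d + \varepsilon(1 + \sigma) \big)\,,
\]
where $\sigma$ is the transposition and $\varepsilon$ is a parameter. We then let $\varepsilon$ tend to zero in $Q \otimes Q$, using \emph{different} non-minimal models for the two factors. In the displayed model $Q$ tends to $G \otimes G$. Using homological perturbation over a discrete valuation ring we construct a second model, in which $Q$ tends to a sum of $h(G)$ Koszul complexes on $x_1^2,\ldots,x_n^2$. Semicontinuity gives
\[
4^n h(G) = 2^n h(Q) \le h(Q \otimes Q) \le 2^n h(G) \rank(G)^2\,,
\]
which is \eqref{eq:main}.

We do \emph{not} prove \eqref{eq:main} for all differential modules in characteristic two. For even $n$, that statement would imply in characteristic two the bound on the size of matrix factorisations conjectured by Buchweitz, Greuel and Schreyer \cite{bgs}; see Remark \ref{rem:bgs}. For odd $n$ our bound and our smallest example differ by a factor of $\sqrt{2}$.

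\vspace{0.3cm}

\textbf{Outline of the paper.} Section \ref{sec:background} sets up differential modules and their Koszul models. The main theorem and its corollaries are stated in Section \ref{sec:main}. Section \ref{sec:tate} develops the properties of the Tate construction needed for the proof, which is given in Appendix \ref{sec:proofs}. Section \ref{sec:multi} treats the multigraded case, and Section \ref{sec:examples} contains the examples which establish sharpness.

\vspace{0.3cm}

\textbf{Related work.} Bounding a rank by means of the tensor square goes back to Walker's proof of the total rank conjecture \cite{walker}. Outside characteristic two the bound $2^n$ fails even for bounded complexes, by Iyengar and Walker \cite{iw}. The chain level Tate construction, its homotopy invariance and exactness, and the lower bound for $h(G \otimes G)$ are taken from VandeBogert \cite{vdb}. We include proofs because we need a refinement over a discrete valuation ring. The new step is the comparison of two limits. Our Koszul models are instances of the flag resolutions studied by Brown and Erman \cite{be}. The multigraded rank problem was considered by Boocher and DeVries \cite{bd}, who obtain the bound $2^n$ for differentials of non-positive degree. For the status of the Buchweitz--Greuel--Schreyer conjecture see \cite{bw}.

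\section{Background}\label{sec:background}

All base rings are commutative and Noetherian, $k$ is a field and $n \ge 1$. Except in Section \ref{sec:multi} and Example \ref{ex:multi} the characteristic is two, so there are no signs.

\subsection{Differential modules}

A \emph{differential module} is a module $P$ with an endomorphism $d$ such that $d^2 = 0$. Its homology is $H(P) = \ker d/\im d$, and $h(P)$ is the length of $H(P)$. Morphisms, homotopies, cones and quasi-isomorphisms are defined as for complexes. We say that $P$ is \emph{finite free} if the underlying module is, and that $P$ has a \emph{flag} if moreover $d$ is strictly triangular in some basis. In characteristic two the tensor product of differential modules has the differential $d \otimes 1 + 1 \otimes d$.

A short exact sequence of differential modules gives a periodic long exact sequence in homology. By induction, the totalisation of a finite exact sequence of differential modules is acyclic. In particular, if $P$ is free and $\mathbf{f}$ is a regular sequence, then the tensor product of $P$ with the Koszul complex of $\mathbf{f}$ is quasi-isomorphic to $P/\mathbf{f}P$.

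\begin{lemma}\label{lem:regular}
Let $(R,\m,k)$ be a regular local ring and let $P,P'$ be finite free differential $R$-modules.
\begin{itemize}
\item[(i)] If $P$ is acyclic then it is contractible. Any quasi-isomorphism $P \to P'$ is a homotopy equivalence.
\item[(ii)] If $h(P)$ is finite then so is $h(P \otimes_R P')$.
\item[(iii)] $P$ is homotopy equivalent to a finite free differential module of rank $\dim_k H(P/\m P)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $P$ is acyclic and $Z = \ker d$, there is an exact sequence $0 \to Z \to P \to Z \to 0$. Thus $Z$ is its own syzygy. Since it has finite projective dimension it is free, and a splitting of the sequence gives a contraction of $P$. Applying this to a cone proves (i). For (ii), note that by (i) the module $P$ is contractible at each non-maximal prime.

For (iii), suppose that $dv \notin \m P$ for some $v$. Then $v$ and $dv$ are linearly independent modulo $\m$, so they span an acyclic submodule with free quotient. Passing to this quotient and repeating, we reach a homotopy equivalent differential module whose differential is zero modulo $\m$. Its rank is $\dim_k H(P/\m P)$.
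\end{proof}

The next lemma holds in any characteristic.

\begin{lemma}\label{lem:filtered}
Let $P = P_0 \oplus \cdots \oplus P_n$ have differential $d = d_1 + d'$, where $d_1$ lowers the index by one and $d'$ lowers it by at least two. If the complex $(P,d_1)$ is exact in positive degrees, then the inclusion of $P_0$ induces an isomorphism $P_0/d_1P_1 \cong H(P)$.
\end{lemma}
\begin{proof}
Let $q \in P$ have top component $q_j$ with $j > 0$. If $d_1 q_j = 0$, then we can lower $j$ by subtracting a $d$-boundary from $q$. It follows that every cycle is homologous to an element of $P_0$. It also follows that any boundary lying in $P_0$ is the boundary of an element of $P_0 \oplus P_1$, and so belongs to $d_1 P_1$.
\end{proof}

\begin{setup}\label{setup:family}
Given a regular local ring $(R,\m,k)$ of dimension $n$, we write
\[
B = R[[t]]\,, \qquad \p = \m B\,, \qquad R' = B_\p\,.
\]
Then $B/\p = k[[t]]$, and $R'$ is a regular local ring of dimension $n$ in which $t$ is a unit. The map $R \to R'$ is flat and $\m R'$ is the maximal ideal of $R'$, so $h(R' \otimes_R P) = h(P)$ for any differential $R$-module $P$ with finite length homology.
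\end{setup}

We use semicontinuity in the following form, as in \cite[\S 2]{vdb}.

\begin{lemma}\label{lem:semi}
If $C$ is a finite free differential $B$-module and $h(C/tC)$ is finite, then $h(R' \otimes_B C) \le h(C/tC)$.
\end{lemma}
\begin{proof}
Put $M = H(C)$. The long exact sequence for multiplication by $t$ embeds $M/tM$ in $H(C/tC)$, so $\dim M \le 1$. On subquotients $N$ of $M$ the integer
\[
\chi(N) = \operatorname{length}(N/tN) - \operatorname{length}(0:_N t)
\]
is defined and additive. It is non-negative on the factors $B/\mathfrak{q}$ of a prime filtration of $M$, and $\chi(B/\p) = 1$. The factor $B/\p$ occurs $\operatorname{length}(M_\p)$ times. Hence $\operatorname{length}(M_\p) \le \chi(M) \le \operatorname{length}(M/tM)$.
\end{proof}

\subsection{Koszul models}

Let $V$ be a field or a discrete valuation ring, and let $A = V[x_1,\ldots,x_n]$. In this subsection $\otimes$ means $\otimes_V$. We write $\Theta$ for the exterior algebra over $V$ on $\theta_1,\ldots,\theta_n$ and $\xi_i$ for the contraction operator which removes $\theta_i$. These operators generate the algebra
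\[
\Lambda = V[\xi_1,\ldots,\xi_n]/(\xi_1^2,\ldots,\xi_n^2) = \bigoplus_j \Lambda^j\,,
\]
over which $\Theta$ is free of rank one.

\begin{definition}
A \emph{Koszul datum} over $V$ is a finite free $V$-module $H$ together with an element
\[
\alpha = \sum_{j \ge 1} \alpha_j\,, \qquad \alpha_j \in \Lambda^j \otimes \End_V(H)\,,
\]
such that $\alpha^2 = 0$. The associated \emph{Koszul model} is the differential $A$-module
\[
K_A(H,\alpha) = \Big( A \otimes \Theta \otimes H,\; \sum_i x_i \xi_i + \alpha \Big)\,.
\]
\end{definition}

The filtration by degree in $\Theta$ gives $K_A(H,\alpha)$ a flag. Write $\alpha_1 = \sum_i \xi_i \otimes X_i$. The equation $\alpha^2 = 0$ implies that the $X_i$ commute, so they make $H$ an $A$-module. The differential $\sum_i (x_i + X_i)\xi_i$ defines the usual Koszul resolution of this module, and Lemma \ref{lem:filtered} gives
\begin{equation}\label{eq:homology}
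H\big( K_A(H,\alpha) \big) \cong H\,.
\end{equation}
We call the datum \emph{nilpotent} if the operators $X_i$ are nilpotent.

\begin{lemma}\label{lem:model}
Let $P$ be a differential $A$-module which is free over $V$, and suppose that $H = H(P)$ is finite free over $V$. Then $P$ is $V$-linearly homotopy equivalent to $(H,0)$. Moreover there are a Koszul datum $(H,\alpha)$, in which $X_i$ is the action of $x_i$ on $H$, and an $A$-linear quasi-isomorphism $K_A(H,\alpha) \to P$.
\end{lemma}
\begin{proof}
Both $\im d$ and $H$ are free over $V$. Hence $P \cong H \oplus \im d \oplus \im d$, with $d$ mapping the third summand identically onto the second. This gives a $V$-linear strong deformation retract of $P$ onto $(H,0)$, with inclusion $\iota$, projection $\pi$ and homotopy $\eta$.

Extend these maps $\Lambda$-linearly and perturb the differential of $\Lambda \otimes P$ by $\mu = \sum_i \xi_i \otimes x_i$. We have $(d + \mu)^2 = 0$, and $\eta\mu$ is nilpotent because it raises the degree in $\Lambda$. The homological perturbation lemma \cite{crainic} gives a $\Lambda$-linear homotopy equivalence
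\begin{equation}\label{eq:transfer}
(\Lambda \otimes H, \alpha) \lto (\Lambda \otimes P, d + \mu)\,, \qquad \alpha_j = \pi \mu (\eta\mu)^{j-1} \iota\,.
\end{equation}
Tensoring over $\Lambda$ with $(A \otimes \Theta, \sum_i x_i\xi_i)$ gives a homotopy equivalence from $K_A(H,\alpha)$ to
\[
\Big( A \otimes \Theta \otimes P,\; d + \sum_i (x_i \otimes 1 + 1 \otimes x_i)\,\xi_i \Big)\,.
\]
This is the totalisation of the resolution of $P$ obtained from the Koszul resolution of the diagonal of $A$, so its augmentation to $P$ is a quasi-isomorphism.
\end{proof}

\begin{remark}\label{rem:complete}
Let $V = k$ and $R = k[[x_1,\ldots,x_n]]$, and put $K_R(H,\alpha) = R \otimes_A K_A(H,\alpha)$. If $G$ is a finite free differential $R$-module with finite length homology, then Lemma \ref{lem:model} gives a nilpotent datum and a quasi-isomorphism $K_A(H,\alpha) \to G$. Since $R$ is flat over $A$ and $R \otimes_A H = H$, the induced map $K_R(H,\alpha) \to G$ is a quasi-isomorphism. It is a homotopy equivalence by Lemma \ref{lem:regular}.
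\end{remark}

\section{The rank inequality}\label{sec:main}

In this section $k$ has characteristic two and $R = k[[x_1,\ldots,x_n]]$. The two hypotheses of the introduction are special cases of one condition on a Koszul model.

\begin{definition}\label{def:quadratic}
A Koszul datum $(H,\alpha)$ over $k$ is \emph{quadratic} if there is a vector space decomposition $H = \bigoplus_{w \in \Z} H^w$ such that, for every $j \ge 1$, the coefficients of $\alpha_j$ map
\[
H^w \lto \bigoplus_{w' \ge w + 2 - j} H^{w'}\,.
\]
A finite free differential $R$-module is \emph{quadratic} if it is homotopy equivalent to $K_R(H,\alpha)$ for a quadratic datum.
\end{definition}

Taking $j = 1$ shows that a quadratic datum is nilpotent, so that $h(K_R(H,\alpha)) = \dim_k H$.

\begin{theorem}\label{thm:main}
A quadratic differential $R$-module with nonzero homology has rank at least $2^{n/2}$.
\end{theorem}
\begin{proof}
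See Appendix \ref{sec:proofs}.
\end{proof}

\begin{corollary}\label{cor:reduced}
Let $G$ be a finite free differential module over a regular local ring of characteristic two and dimension $n$. If $H(G)$ is nonzero and is killed by the maximal ideal, then $\rank G \ge 2^{n/2}$.
\end{corollary}
\begin{proof}
By completing and using Cohen's structure theorem we may assume that the ring is $R$. By Remark \ref{rem:complete}, $G$ is homotopy equivalent to a Koszul model with $\alpha_1 = 0$. This datum is quadratic, with $H = H^0$.
\end{proof}

By localisation, a finite projective differential module over a regular domain of characteristic two has rank at least $2^{c/2}$ whenever the annihilator of its homology is a radical ideal with a minimal prime of height $c$.

\begin{corollary}\label{cor:graded}
Grade $A = k[x_1,\ldots,x_n]$ by positive integers $\deg x_i$, and let $m$ be their minimum. Let $G$ be a finite free graded $A$-module with a differential which is homogeneous of degree $a \le 2m$. If $0 < \dim_k H(G) < \infty$ then $\rank G \ge 2^{n/2}$.
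\end{corollary}
\begin{proof}
Choose the retract in Lemma \ref{lem:model} to be homogeneous, so that $\eta$ has degree $-a$. By \eqref{eq:transfer} the coefficient of $\xi_{i_1} \cdots \xi_{i_j}$ in $\alpha$ is homogeneous of degree
\[
\deg x_{i_1} + \cdots + \deg x_{i_j} - (j-1)a \;\ge\; m(2 - j)\,.
\]
The datum is therefore quadratic, with $H^w$ the sum of the components of $H(G)$ of degrees $e$ such that $\lfloor e/m \rfloor = w$. By flatness and Lemma \ref{lem:regular}, the module $R \otimes_A G$ is quadratic.
\end{proof}

\subsection{Group algebras}

Let $E = (\Z/2)^n$ have generators $g_1,\ldots,g_n$. We identify $kE$ with $\Lambda$ by $\xi_i = 1 + g_i$, and write $J$ for its radical.

\begin{corollary}\label{cor:group}
Let $\alpha$ be a square matrix of size $b \ge 1$ with entries in $J^2$, such that $\alpha^2 = 0$. Then
\[
\dim_k H\big( (kE)^b, \alpha \big) \ge \sqrt{|E|}\,.
\]
For any single element $\alpha \in kE$ of square zero, the space $H(kE,\alpha)$ is zero if $\alpha \notin J^2$ and has dimension at least $\sqrt{|E|}$ otherwise.
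\end{corollary}
\begin{proof}
The homology of $K_R(k^b,\alpha)$ is $k^b$ with the $x_i$ acting as zero, and the reduction of $K_R(k^b,\alpha)$ modulo $\m$ is isomorphic to $((kE)^b,\alpha)$. Now apply Lemma \ref{lem:regular}(iii) and Corollary \ref{cor:reduced}.

An element of square zero lies in $J$. If it is not in $J^2$ then it is part of a minimal generating set of $J$. Every element of $J$ has square zero, so we may take this generating set as our $\xi_i$. Then $kE$ is free over $k[\alpha]/(\alpha^2)$, and the homology vanishes.
\end{proof}

\begin{example}
Let $S \subseteq \mathbb{F}_2^n \setminus \{0\}$ have even cardinality. The adjacency matrix of its Cayley graph is multiplication by an element of $J \subseteq \mathbb{F}_2E$, and this element lies in $J^2$ precisely when the vectors in $S$ sum to zero. So the rank of the matrix over $\mathbb{F}_2$ is either $2^{n-1}$ or at most $2^{n-1} - 2^{n/2-1}$. Equivalently, the quantum code of length $N = 2^n$ associated to the graph \cite{cdz} has dimension either zero or at least $\sqrt{N}$.
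\end{example}

\section{The Tate construction}\label{sec:tate}

Let $P$ be a differential module over a ring $A$ of characteristic two, and let $c \in A$. Following \cite{vdb} we define
\[
T^A_c(P) = \big( P \otimes_A P,\; \delta + c(1+\sigma) \big)\,, \qquad \delta = d \otimes 1 + 1 \otimes d\,,
\]
where $\sigma$ exchanges the two factors. This is a differential module, because $\delta$ and $1 + \sigma$ commute and have square zero. The construction commutes with base change. If $c$ is a unit then
\begin{equation}\label{eq:scale}
\delta + c(1 + \sigma) = c\big( c^{-1}\delta + 1 + \sigma \big)\,,
\end{equation}
so $T^A_c(P,d)$ is obtained from $T^A_1(P,c^{-1}d)$ by multiplying the differential by $c$. Multiplying differentials by a unit preserves homology and homotopy equivalences.

\begin{lemma}[VandeBogert]\label{lem:homotopy}
If $f,g: P \to P'$ are homotopic then so are $f \otimes f$ and $g \otimes g$ as maps $T^A_1(P) \to T^A_1(P')$. In particular $T^A_1$ preserves homotopy equivalences.
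\end{lemma}
\begin{proof}
Suppose that $f + g = [d,\eta]$. Put $\kappa = \eta \otimes f + g \otimes \eta$ and $\kappa' = (\eta \otimes \eta)\sigma$. Then $[\delta,\kappa] = f \otimes f + g \otimes g$ and $[\sigma,\kappa'] = 0$, while
\[
[\delta,\kappa'] = \big( (f+g) \otimes \eta + \eta \otimes (f+g) \big)\sigma = [\sigma,\kappa]\,.
\]
Hence $\kappa + \kappa'$ is the required homotopy.
\end{proof}

The next proposition shows that the Tate construction of a Koszul model is a Koszul model in the squares of the variables. What matters for us is that no denominators are introduced in $V$.

\begin{proposition}\label{prop:descent}
Let $V$ be a field or a discrete valuation ring, let $A = V[z_1,\ldots,z_n]$, and let $P = K_A(H,\beta)$ for a nilpotent Koszul datum over $V$. There are a Koszul datum $(H,\gamma)$ over $V$ and an $A$-linear quasi-isomorphism
\begin{equation}\label{eq:descent}
\Big( A \otimes_V \Theta \otimes_V H,\; \sum_i z_i^2 \xi_i + \gamma \Big) \lto T^A_1(P)\,.
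\end{equation}
The homology of $T^A_1(P)$ is free over $V$ of rank $2^n \rank_V H$, and each $z_i$ acts nilpotently on it.
\end{proposition}
\begin{proof}
Let $A_0 = V[y_1,\ldots,y_n]$. We make $A$ a free $A_0$-module of rank $2^n$ by $y_i \mapsto z_i^2$. For any differential $A$-module $M$, the operators $y_i = z_i \otimes z_i$ on $M \otimes_V M$ commute with $\delta$ and $\sigma$. They make $T^V_1(M)$ a differential $A_0$-module, and there is a natural morphism
\begin{equation}\label{eq:comparison}
A \otimes_{A_0} T^V_1(M) \lto T^A_1(M)\,, \qquad a \otimes u \otimes v \mapsto a(u \otimes v)\,.
\end{equation}
We claim that it is a quasi-isomorphism whenever $M$ has a flag.

Suppose first that $M = (A,0)$. Then $M \otimes_V M = V[z,z']$ is free over $A_0$ on the monomials $z^p z'^q$ with $p,q \in \mathbb{N}^n$ of disjoint supports. The involution $\sigma$ permutes these monomials and fixes only $1$. Thus $T^V_1(M)$ is the direct sum of $A_0 \cdot 1$ and a contractible differential $A_0$-module. Since $T^A_1(M) = (A,0)$, the claim holds in this case.

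In general we use induction on the rank. Choose an exact sequence $0 \to M' \to M \to M'' \to 0$, where $M'$ and $M''$ have flags and smaller rank. With tensor products over either $V$ or $A$, the filtration
\[
M' \otimes M' \;\subseteq\; M' \otimes M + M \otimes M' \;\subseteq\; M \otimes M
\]
has outer subquotients the Tate constructions of $M'$ and $M''$. The middle subquotient is $(M' \otimes M'') \oplus (M'' \otimes M')$. If $e$ is the projection onto its first summand, then $e\sigma$ commutes with $\delta$ and $[\sigma,e\sigma] = 1$. So the middle subquotient is contractible, over $A_0$ or $A$ respectively. The map \eqref{eq:comparison} respects these filtrations, and the claim follows from the five lemma.

By \eqref{eq:homology} and Lemma \ref{lem:model}, $P$ is $V$-linearly homotopy equivalent to $(H,0)$. Lemma \ref{lem:homotopy}, applied over $V$, gives
\[
H\big( T^V_1(P) \big) \cong H\big( H \otimes_V H, 1 + \sigma \big)\,.
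\]
This is a free $V$-module on the classes $v \otimes v$, for $v$ in a basis of $H$, and we identify it with $H$ as a $V$-module. Some power $z_i^N$ is zero on $H(P)$, and is therefore $V$-linearly null-homotopic on $P$. By Lemma \ref{lem:homotopy}, $y_i^N$ is zero on $H(T^V_1(P))$.

Now Lemma \ref{lem:model}, applied to the differential $A_0$-module $T^V_1(P)$, gives a quasi-isomorphism $K_{A_0}(H,\gamma) \to T^V_1(P)$. Extending scalars along the flat map $A_0 \to A$ and composing with \eqref{eq:comparison} gives \eqref{eq:descent}. The homology of $T^A_1(P)$ is $A \otimes_{A_0} H(T^V_1(P))$, which has the stated properties.
\end{proof}

Over a field we recover the following consequence of the results of \cite{vdb}.

\begin{corollary}\label{cor:smith}
Let $R$ be a regular local ring of characteristic two and dimension $n$, and let $P$ be a finite free differential $R$-module with finite length homology. Then
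\begin{itemize}
\item[(i)] $h(T^R_c(P)) = 2^n h(P)$ for every unit $c$;
\item[(ii)] $h(P \otimes_R P) \ge 2^n h(P)$.
\end{itemize}
\end{corollary}
\begin{proof}
For (i) we may assume that $R = k[[x_1,\ldots,x_n]]$ and, by \eqref{eq:scale}, that $c = 1$. By Remark \ref{rem:complete} and Lemma \ref{lem:homotopy} we may replace $P$ by the Koszul model of a nilpotent datum. The assertion then follows from Proposition \ref{prop:descent} with $V = k$, by flat base change.

For (ii) we use Setup \ref{setup:family} and put $C = T^B_t(B \otimes_R P)$. Then $C/tC = P \otimes_R P$ has finite length homology by Lemma \ref{lem:regular}(ii). By (i) over $R'$ we have $h(R' \otimes_B C) = 2^n h(P)$. Now apply Lemma \ref{lem:semi}.
\end{proof}

\section{Multigraded differential modules}\label{sec:multi}

In this section $k$ is any field and $A = k[x_1,\ldots,x_n]$ is $\Z^n$-graded, with $\deg x_i$ the $i$th basis vector $e_i$. The contraction operators $\xi_i$ on $\Theta$ now carry their usual signs.

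\begin{theorem}\label{thm:multi}
Let $G$ be a finite free $\Z^n$-graded $A$-module with a differential which is homogeneous of degree $\mathbf{a} \in \Z^n$, and suppose that $0 < \dim_k H(G) < \infty$. Let $s$ be the number of nonzero coordinates of $\mathbf{a}$. Then
\[
\rank G \ge
\begin{cases}
2^n & s \le 1\,,\\
2^n - 2^{n-s+1} & s \ge 2\,.
\end{cases}
\]
The bound is attained for every $\mathbf{a} \in \mathbb{N}^n$. In particular, for $n \ge 2$ the least possible rank over all degrees $\mathbf{a}$ is $2^{n-1}$.
\end{theorem}
\begin{proof}
Give $\theta_i$ the degree $e_i$, let $\epsilon$ be the parity operator of $\Theta$, and put $\mu = \sum_i \xi_i \otimes x_i$. The differential module $(\Theta \otimes_k G,\, \epsilon \otimes d + \mu)$ is quasi-isomorphic to $G/(x_1,\ldots,x_n)G$, so its homology has dimension at most $\rank G$.

Choose a homogeneous $k$-linear strong deformation retract of $G$ onto $H = H(G)$, with homotopy $\eta$ of degree $-\mathbf{a}$. It induces a retract of $(\Theta \otimes_k G, \epsilon \otimes d)$ onto $M = \Theta \otimes_k H$, with homotopy $\epsilon \otimes \eta$. The perturbation $\mu$ lowers the exterior degree, so the perturbation lemma gives a differential $\partial$ on $M$ with
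\[
\dim_k H(M,\partial) \le \rank G\,.
\]
Up to signs, $\partial$ is given by the formula in \eqref{eq:transfer}. It therefore has two properties:
\begin{itemize}
\item[(a)] $\partial$ preserves the grading of $M$ by $\Z^n/\Z\mathbf{a}$;
\item[(b)] $\partial$ maps $\theta_I \otimes H$ into the sum of the $\theta_{I'} \otimes H$ with $I' \subsetneq I$.
\end{itemize}
Here $\theta_I$ is the monomial indexed by $I \subseteq \{1,\ldots,n\}$.

Let $\ell: \mathbb{R}^n \to \mathbb{R}$ be linear, with $\ell(\mathbf{a}) = 0$ and $\ell(e_i) \ne 0$ for all $i$. Put $I = \{ i : \ell(e_i) > 0 \}$, and let $H_\ell \ne 0$ be the part of $H$ of largest $\ell$-degree. The part of $M$ of largest $\ell$-degree is
\[
M_\ell = \theta_I \otimes H_\ell\,.
\]
It is a sum of homogeneous components for $\Z^n/\Z\mathbf{a}$, and so is a direct summand of $(M,\partial)$ by (a). By (b) its differential is zero. Summands belonging to different sets $I$ have no homogeneous component in common. Hence $\rank G$ is at least the number of sets $I$ which occur.

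If $\mathbf{a} = 0$ then every $I$ occurs. If $s \ge 2$, the equation $\sum_i a_i \ell(e_i) = 0$ can be solved with prescribed signs for the $\ell(e_i)$, unless those signs force all $s$ nonzero terms to have the same sign. This excludes $2^{n-s+1}$ sets.

If $s = 1$, say $a_1 \ne 0$, we take instead $\ell(e_1) = 0$ and choose arbitrary signs for the other $\ell(e_i)$. For each of these $2^{n-1}$ choices the summand $M_\ell$ is, up to sign, the two-term complex
\[
x_1 : \theta_1\theta_I \otimes H_\ell \lto \theta_I \otimes H_\ell\,.
\]
Since $x_1$ is nilpotent on $H_\ell$, its homology has dimension at least two. This gives $\rank G \ge 2^n$.

Sharpness is shown in Example \ref{ex:multi}.
\end{proof}

\section{Extremal examples}\label{sec:examples}

\begin{example}\label{ex:sharp}
In characteristic two the matrix \eqref{eq:basic} is the product of the column $v = (x,y)^T$ and the row $(y,x)$. Its kernel is generated by $v$ and its image is $(x,y)v$, so its homology is $k$. The tensor product over $k$ of $m$ copies, in disjoint pairs of variables, is a differential module of rank $2^m$ in $n = 2m$ variables. Its differential is homogeneous of degree two, and its homology is $k$ by the K\"unneth formula. So Corollaries \ref{cor:reduced} and \ref{cor:graded} are sharp for even $n$. Tensoring with a Koszul complex in one further variable gives rank $2^{(n+1)/2}$ for odd $n$.

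Similarly, multiplication by $\xi_1\xi_2$ on $k[\xi_1,\xi_2]/(\xi_1^2,\xi_2^2)$ has two-dimensional homology. Hence $\xi_1\xi_2 + \cdots + \xi_{2m-1}\xi_{2m}$ gives equality in Corollary \ref{cor:group}.
\end{example}

\begin{example}\label{ex:multi}
Let $k$ be any field and $\mathbf{a} \in \mathbb{N}^n$. A multigraded Koszul complex becomes a differential module of degree $\mathbf{a}$ after subtracting $j\mathbf{a}$ from the degrees in its $j$th term. This attains the bound of Theorem \ref{thm:multi} when $s \le 1$.

Suppose that $s \ge 2$ and that the nonzero coordinates are $a_1,\ldots,a_s$. Take the Koszul complex on the powers $x_i^{(s-1)a_i}$ over $k[x_1,\ldots,x_s]$, regraded in this way. The generator $\theta_1 \cdots \theta_s$ has degree $(s-1)\mathbf{a} - s\mathbf{a} = -\mathbf{a}$. So the map which sends it to $1$, and kills the other generators, has degree $\mathbf{a}$. This map has square zero, and its composite with the Koszul differential is zero in both orders.

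Adding it to the differential does not change the homology, by Lemma \ref{lem:filtered}. The top generator and its image now span an acyclic graded submodule with free quotient, and that quotient has rank $2^s - 2$. We tensor it with the Koszul complex on $x_{s+1},\ldots,x_n$, using the parity of that complex for the signs. The result has nonzero finite length homology and rank $2^n - 2^{n-s+1}$.
\end{example}

\begin{remark}\label{rem:bgs}
Let $k$ have characteristic two, let $R = k[[x_1,\ldots,x_n]]$, and let $0 \ne W \in \m^2$ define an isolated hypersurface singularity. Let $(X,D)$ be a nonzero matrix factorisation of $W$ by $b \times b$ matrices with entries in $\m$, so that $D^2 = W$ and $\rank X = 2b$. Write $D^{(2)}$ for the matrix obtained by squaring each entry of $D$. Then $(D^{(2)})^2 = W^2$, so
\[
G = \big( X,\; D^{(2)} + W \big)
\]
is a differential module.

Its homology has finite length. Where $W$ is invertible, the automorphism $D^{(2)}$ of $G$ is null-homotopic via the projection onto the even part of $X$. At a non-maximal prime containing $W$ there is an $\eta$ with $[D,\eta] = 1$, and then $\eta^{(2)}$ contracts $G$. The homology is nonzero by Lemma \ref{lem:regular}(i), since the differential vanishes modulo $\m$.

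The inequality \eqref{eq:main} for $G$ would give $b \ge 2^{n/2-1}$, which for even $n$ is the bound predicted in \cite{bgs}. We do not claim that $G$ is quadratic, and so Theorem \ref{thm:main} does not establish this bound.
\end{remark}

\appendix

\section{Proofs}\label{sec:proofs}

This appendix contains the proof of Theorem \ref{thm:main}. Let $R = k[[x_1,\ldots,x_n]]$, and let $G$ be a differential $R$-module of rank $r$ which is homotopy equivalent to $K_R(H,\alpha)$ for a quadratic datum with $H \ne 0$. We use the rings $B$ and $R'$ of Setup \ref{setup:family}, and we put
\[
V = k[[t]]\,, \qquad H_V = V \otimes_k H\,, \qquad \varepsilon = t^2\,.
\]
The object of interest is
\[
Q = T^{R'}_\varepsilon(R' \otimes_R G)\,.
\]
One model of $Q$ over $B$ is $L = T^B_\varepsilon(B \otimes_R G)$, for which $L/tL = G \otimes_R G$. The second model is supplied by the next lemma, which is the only step that needs the full strength of the quadratic condition.

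\begin{lemma}\label{lem:limit}
There is a Koszul datum $(H_V,\gamma)$ over $V$ such that, writing
\[
Y = \Big( B \otimes_V \Theta \otimes_V H_V,\; \sum_i x_i^2 \xi_i + \varepsilon\gamma \Big)\,,
\]
the differential module $R' \otimes_B Y$ is homotopy equivalent to $Q$.
\end{lemma}
\begin{proof}
Let $u$ be the automorphism of the underlying module of $R' \otimes_R K_R(H,\alpha)$ which multiplies the part of exterior degree $j$ and weight $w$ by $t^{w-j}$. Then $u\xi_i u^{-1} = t\xi_i$, and so
\begin{equation}\label{eq:conjugate}
u\, \varepsilon^{-1}\Big( \sum_i x_i\xi_i + \alpha \Big) u^{-1} = \sum_i \frac{x_i}{t}\,\xi_i + \beta\,, \qquad \beta = \varepsilon^{-1} u \alpha u^{-1}\,.
\end{equation}
In passing from $\alpha$ to $\beta$, the component of $\alpha_j$ from $H^w$ to $H^{w'}$ is multiplied by
\[
t^{\,j - 2 + w' - w}\,.
\]
By Definition \ref{def:quadratic}, this exponent is non-negative whenever the component is nonzero. Thus $\beta$ has coefficients in $V$. Moreover $\beta^2 = 0$, and the coefficients of $\beta_1$ strictly increase the weight. So $(H_V,\beta)$ is a nilpotent Koszul datum over $V$.

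Put $A = V[z_1,\ldots,z_n]$ and $P = K_A(H_V,\beta)$, and make $R'$ an $A$-algebra by $z_i \mapsto x_i/t$. This map is flat. Indeed it factors through the localisation $k((t))[x_1,\ldots,x_n]_{(x_1,\ldots,x_n)}$ of $A$, and the map from this local ring to $R'$ induces an isomorphism of completions.

By \eqref{eq:conjugate}, the differential module $(R' \otimes_R G, \varepsilon^{-1}d)$ is homotopy equivalent to $R' \otimes_A P$. Take $\gamma$ as in Proposition \ref{prop:descent}. Extending scalars in \eqref{eq:descent} and using Lemma \ref{lem:homotopy}, we obtain a quasi-isomorphism
\[
\Big( R' \otimes_V \Theta \otimes_V H_V,\; \varepsilon^{-1}\sum_i x_i^2\xi_i + \gamma \Big) \lto T^{R'}_1\big( R' \otimes_R G, \varepsilon^{-1}d \big)\,.
\]
It is a homotopy equivalence by Lemma \ref{lem:regular}(i). Multiplying both differentials by $\varepsilon$ turns the source into $R' \otimes_B Y$ and, by \eqref{eq:scale}, the target into $Q$.
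\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the finite free differential $B$-module $C = Y \otimes_B L$. Since $\gamma$ has coefficients in $V$, the term $\varepsilon\gamma$ vanishes modulo $t$. Thus $Y/tY$ is a direct sum of $\dim_k H = h(G)$ copies of the Koszul complex on $x_1^2,\ldots,x_n^2$. It follows that
\[
h(C/tC) = h(G) \cdot h\Big( R/(x_1^2,\ldots,x_n^2) \otimes_R G \otimes_R G \Big) \le h(G) \cdot 2^n r^2\,,
\]
where we have bounded the length of the homology by the length of the module.

By Lemma \ref{lem:limit}, $R' \otimes_B C$ is homotopy equivalent to $Q \otimes_{R'} Q$. The two parts of Corollary \ref{cor:smith}, applied over $R'$, give
\[
h(R' \otimes_B C) = h(Q \otimes_{R'} Q) \ge 2^n h(Q) = 4^n h(G)\,.
\]
Lemma \ref{lem:semi} now yields $4^n h(G) \le 2^n r^2 h(G)$. Since $h(G) > 0$, we conclude that $r^2 \ge 2^n$.
\end{proof}

\end{document}
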